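\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\BH}{\textnormal{BH}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Om}{\Omega}
\newcommand{\C}{\mathbf{C}}
\newcommand{\T}{\mathbf{T}}

\begin{document}

\title[A short proof of the cyclic Bohnenblust--Hille inequality]{A short proof of the Bohnenblust--Hille inequality for cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Om_K$ be the group of $K$-th roots of unity. Slote, Volberg and Zhang proved that the $\ell_{2d/(d+1)}$ norm of the Fourier coefficients of a degree-$d$ function $f:\Om_K^n\to\C$ is at most $C(d,K)\|f\|_\infty$, whatever the value of $n$. We derive this from the case $K=2$ in half a page, by averaging $f$ over subsets of the coordinates and using the orthogonality of characters. The constant obtained is $3^d$ times the Boolean one, for every $K$. An appendix proves the Boolean case in one page, so the whole argument quotes nothing deeper than Markov's inequality for polynomials in one variable.
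\end{abstract}

\maketitle

\section{Introduction}

Consider an analytic polynomial $P(z)=\sum_{|\alpha|\le d}c_\alpha z^\alpha$ on the torus $\T^n$, where $z^\alpha=z_1^{\alpha_1}\cdots z_n^{\alpha_n}$ and $|\alpha|=\alpha_1+\dots+\alpha_n$. The \emph{Bohnenblust--Hille (BH) inequality} \cite{BH} bounds its coefficients by its supremum norm,
\begin{equation}\label{eq:torus}
\Big(\sum_{|\alpha|\le d}|c_\alpha|^{\frac{2d}{d+1}}\Big)^{\frac{d+1}{2d}}\le C(d)\|P\|_{\T^n},
\end{equation}
with a constant that does not involve $n$. Here and below $\|\cdot\|_X$ is the supremum norm on a set $X$.

There is a counterpart on the Boolean cube $\Om_2^n=\{-1,1\}^n$. Expand $g:\Om_2^n\to\C$ as $g(x)=\sum_{A\subset[n]}\widehat g(A)x^A$, where $[n]=\{1,\dots,n\}$ and $x^A=\prod_{j\in A}x_j$. If $g$ has degree at most $d$, meaning that $\widehat g(A)=0$ for $|A|>d$, then
\begin{equation}\label{eq:boolean}
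\Big(\sum_{A\subset[n]}|\widehat g(A)|^{\frac{2d}{d+1}}\Big)^{\frac{d+1}{2d}}\le \BH^{\le d}_{\Om_2}\,\|g\|_{\Om_2^n},
\end{equation}
where $\BH^{\le d}_{\Om_2}<\infty$ denotes the least constant valid for all $n$. This is due to Blei \cite{Blei01}. The constant was shown to be subexponential in $d$ by Defant, Masty\l o and P\'erez \cite{DMP}, and polynomial by Ivanisvili \cite{Iv}. Its use in learning theory \cite{EI} is one reason for interest in the groups that lie between $\Om_2$ and $\T$.

\medskip

Let $\Om_K$ be the group of $K$-th roots of unity. Every $f:\Om_K^n\to\C$ has a unique expansion
\begin{equation}\label{eq:expansion}
f(z)=\sum_{\alpha\in\{0,1,\dots,K-1\}^n}a_\alpha z^\alpha .
\end{equation}
We say that $f$ has \emph{degree at most $d$} if only indices with $|\alpha|\le d$ occur, and we put $\|\widehat f\|_p=(\sum_\alpha|a_\alpha|^p)^{1/p}$. The purpose of this note is to give a short proof of the main theorem of Slote, Volberg and Zhang \cite{SVZ}, in the following form.

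\begin{theorem}[Cyclic BH inequality]\label{thm:main}
Let $d,n\ge1$ and $K>2$ be integers. If $f:\Om_K^n\to\C$ has degree at most $d$, then
\[
\|\widehat f\|_{\frac{2d}{d+1}}\;\le\;3^d\,\BH^{\le d}_{\Om_2}\,\|f\|_{\Om_K^n}\;\le\;45^d\,\|f\|_{\Om_K^n}.
\]
\end{theorem}

In \cite{SVZ} the constant is $C_K^{d^2}$ for prime $K$ and an unspecified $C(d,K)$ otherwise. Theorem \ref{thm:main} contains both statements.

Several other proofs are known. One route compares $\|f\|_{\T^n}$ with $\|f\|_{\Om_K^n}$ through a dimension-free Remez inequality and then applies \eqref{eq:torus} \cite{SVZremez,KSVZ,BKSVZ}; it gives the constant $(C\log K)^{2d}$. Defant, Galicer, Mansilla, Masty\l o and Muro \cite{DGMMM} use decoupling to treat the larger class in which each monomial involves at most $d$ variables. The BH inequalities for qudits \cite{SVZqudit,DG,PT} can be restricted to diagonal matrices; among these, the Gell-Mann inequality of \cite{SVZqudit} is also proved by a reduction to \eqref{eq:boolean}. Finally, for fixed $K$ the best constant is now known to be subexponential in $d$ \cite{PR}, and even polynomial \cite{SV,BNPR}. Those proofs combine hypercontractivity on $\Om_K^n$ with mixed-norm estimates and recursions on the degree. We do not recover their bounds.

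The proof given here has the same starting point as \cite{SVZ}, namely \eqref{eq:boolean}. From there it needs one identity, Jensen's inequality and a count of multi-indices. It uses no extension of $f$ off the group, no polarization or decoupling, no splitting into homogeneous parts and no induction.

Section \ref{sect:obstacle} explains the idea and what it owes to earlier work. Section \ref{sect:proof} contains the proof, and Section \ref{sect:applications} records some consequences. To make the note self-contained, Appendix \ref{sect:appendix} proves \eqref{eq:boolean} with an explicit constant.

\section{Avoiding the obstacle: orthogonality in place of splitting}
\label{sect:obstacle}

As explained in \cite[Section 2]{SVZ}, the classical proof of the BH inequality evaluates $f$ at points of the convex hull of $\Om_K^n$. For $2<K<\infty$ there is no easy maximum principle to control these values.

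Slote, Volberg and Zhang therefore restrict $f$ to the cubes $\prod_j\{z_j,\omega z_j\}$, where $z\in\Om_K^n$ and $\omega=e^{2\pi i/K}$. They apply \eqref{eq:boolean} for each $z$ and average over $z$. We keep this scheme. Write $\supp(\alpha)=\{j:\alpha_j\ne0\}$. On such a cube, the Walsh coefficient at a set $A$ collects the monomials of $f$ with support $A$, but also those with larger support. In \cite{SVZ} only the top level is used, where the latter are absent. To reach the other levels, $f$ is split according to support size, and bounding the pieces in the supremum norm is the hard part of that paper.

Our observation is that no splitting is needed. \emph{As functions of $z$, the unwanted monomials are orthogonal to the wanted ones.} So the average over $z$, which has to be taken anyway, already separates them.

We also replace the second point $\omega z_j$ by a uniformly random one. This simplifies the formulas and removes $K$ from the constant. The resulting operators are the usual conditional expectations on a product space. Attaching Boolean variables to the coordinates in this way is a relative of Bourgain's randomization of the Efron--Stein decomposition; see \cite[Sections 8.3 and 10.4]{OD}. Random mixing of coordinates also appears in the polarization step of \cite{PR}.

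\section{Proof of Theorem \ref{thm:main}}
\label{sect:proof}

From now on $p=\frac{2d}{d+1}\ge1$. The symbols $\E_z$ and $\E_w$ denote uniform averages over $\Om_K^n$.

\begin{defn}[Partial averages]
For $f:\Om_K^n\to\C$ and $z\in\Om_K^n$, define $g_z:\Om_2^n\to\C$ by
\[
g_z(x)=\E_w f(y),\qquad\text{where}\quad
y_j=\begin{cases}z_j&\text{if }x_j=1,\\ w_j&\text{if }x_j=-1.\end{cases}
\]
\end{defn}

\begin{lemma}\label{lem:average}
For $f$ as in \eqref{eq:expansion} and every $z\in\Om_K^n$, we have $\|g_z\|_{\Om_2^n}\le\|f\|_{\Om_K^n}$ and
\begin{equation}\label{eq:key}
\widehat{g_z}(A)=\sum_{\alpha:\ \supp(\alpha)\supset A}2^{-|\supp(\alpha)|}a_\alpha z^\alpha,\qquad A\subset[n].
\end{equation}
\end{lemma}

\begin{proof}
The bound holds because $g_z(x)$ is an average of values of $f$. Since $\E_w w_j^k=0$ for $1\le k\le K-1$, the average $\E_w y^\alpha$ equals $z^\alpha$ if $x_j=1$ for all $j\in\supp(\alpha)$, and vanishes otherwise. Hence
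\[
g_z(x)=\sum_\alpha a_\alpha z^\alpha\prod_{j\in\supp(\alpha)}\frac{1+x_j}{2},
\]
and expanding the product gives \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $|\supp(\alpha)|\le|\alpha|$, formula \eqref{eq:key} shows that each $g_z$ has degree at most $d$. Apply \eqref{eq:boolean} to $g_z$ and average over $z$:
\begin{equation}\label{eq:averaged}
\sum_{A}\E_z|\widehat{g_z}(A)|^p\le\big(\BH^{\le d}_{\Om_2}\|f\|_{\Om_K^n}\big)^p.
\end{equation}
Now read \eqref{eq:key} as a Fourier expansion in $z$. If $\supp(\alpha)=A$, then orthogonality of the characters and Jensen's inequality give
\[
|a_\alpha|^p=\Big|2^{|A|}\E_z\big[\widehat{g_z}(A)\,\overline{z^\alpha}\big]\Big|^p\le 2^{p|A|}\E_z|\widehat{g_z}(A)|^p.
\]
A set $A$ with $|A|=m\le d$ is the support of at most $\binom dm$ indices with $|\alpha|\le d$, because the partial sums of the nonzero entries of $\alpha$ form an $m$-element subset of $[d]$ that determines those entries. As $\binom dm2^{pm}\le\big(\binom dm2^m\big)^p\le3^{dp}$, summing over $\alpha$ yields
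\[
\sum_{|\alpha|\le d}|a_\alpha|^p\le3^{dp}\sum_A\E_z|\widehat{g_z}(A)|^p\le\big(3^d\,\BH^{\le d}_{\Om_2}\|f\|_{\Om_K^n}\big)^p.
\]
This is the first inequality. The second follows from $\BH^{\le d}_{\Om_2}\le5d^23^d$ (Proposition \ref{prop:boolean} below) and $5d^2\le5^d$.
\end{proof}

\section{Applications}
\label{sect:applications}

\subsection{Monomials of bounded support}
The same identity handles the larger class studied in \cite{DGMMM,PR,SV}.

\begin{prop}
Suppose that $a_\alpha=0$ in \eqref{eq:expansion} whenever $|\supp(\alpha)|>d$. Then
\[
\|\widehat f\|_{\frac{2d}{d+1}}\le(K-1)\,2^d\,\BH^{\le d}_{\Om_2}\,\|f\|_{\Om_K^n}.
\]
\end{prop}

\begin{proof}
Each $g_z$ still has degree at most $d$, so \eqref{eq:averaged} holds. Fix $A$ with $|A|\le d$ and let $c=(a_\alpha)_{\supp(\alpha)=A}$, a vector with at most $(K-1)^d$ entries. The conjugate exponent $p'$ satisfies $1/p-1/p'=1/d$. H\"older's inequality, followed by the Hausdorff--Young inequality for \eqref{eq:key}, gives
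\[
\|c\|_{\ell_p}\le(K-1)\|c\|_{\ell_{p'}}\le(K-1)\,2^d\Big(\E_z|\widehat{g_z}(A)|^p\Big)^{1/p}.
\]
Take $p$-th powers, sum over $A$ and use \eqref{eq:averaged}.
\end{proof}

\subsection{The torus}
Section \ref{sect:proof} applies without change when $\Om_K$ is replaced by $\T$ with its Haar measure and $\alpha$ ranges over $\mathbf Z_{\ge0}^n$. Together with the appendix, it therefore proves the original inequality \eqref{eq:torus} with $C(d)=45^d$.

\subsection{Sidon constants, juntas and learning}
The estimates in \cite[Section 4]{SVZ} for Sidon constants, Bohr radii, juntas and learning are expressed through the best cyclic BH constant. By Theorem \ref{thm:main}, that constant may be replaced by $45^d$ for every $K$, prime or not.

\appendix

\section{A direct proof of the Boolean inequality}
\label{sect:appendix}

We quote only Markov's inequality \cite[Section 5.1]{BE}: a real polynomial $q$ of degree at most $d$ with $|q|\le1$ on $[-1,1]$ satisfies $|q'|\le d^2$ there.

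The three steps below use known ideas. Step 1 is the bound on $L^1$ influences of Filmus, Hatami, Keller and Lifshitz \cite{FHKL}, up to a factor of $2$. Step 2 is Bonami's lemma \cite{Bonami}, with its standard proof \cite[Section 9.1]{OD}. Step 3 is a form of Blei's mixed-norm inequality \cite{Blei79}, proved here by sorting the variables. We write $\|\cdot\|_r$ for the $L^r$ norm with respect to the uniform probability measure on $\Om_2^n$.

\begin{prop}\label{prop:boolean}
For every $d\ge1$ we have $\BH^{\le d}_{\Om_2}\le5d^23^d$.
\end{prop}

\begin{proof}
First let $g$ be real-valued, of degree at most $d$, with $|g|\le1$ on $\Om_2^n$. Put
\[
D_jg(x)=\sum_{A\ni j}\widehat g(A)x^A,\qquad r_j=\|D_jg\|_2,\qquad W=\sum_{j=1}^nr_j .
\]

\medskip
\noindent\textbf{Step 1:} $\sum_j|D_jg(x)|\le2d^2$ for every $x\in\Om_2^n$.

The Walsh expansion of $g$ is affine in each variable, so it is bounded by $1$ on $[-1,1]^n$. Fix $x$ and $J\subset[n]$. Multiplying the coordinates $x_j$, $j\in J$, by $t\in[-1,1]$ shows that
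\[
q(t)=\sum_A\widehat g(A)x^At^{|A\cap J|}
\]
is bounded by $1$ on $[-1,1]$. By Markov's inequality, $|\sum_{j\in J}D_jg(x)|=|q'(1)|\le d^2$. Apply this to $J=\{j:D_jg(x)\ge0\}$ and to its complement.

\medskip
\noindent\textbf{Step 2:} $W\le2d^23^d$.

Every real function $h$ on $\Om_2^n$ satisfies $\|h\|_4^2\le\sum_A3^{|A|}\widehat h(A)^2$. This is trivial for $n=0$. For the inductive step write $h=u+x_nv$ with $u,v$ independent of $x_n$. By Cauchy--Schwarz,
\[
\|h\|_4^4=\E u^4+6\E u^2v^2+\E v^4\le\big(\|u\|_4^2+3\|v\|_4^2\big)^2,
\]
and the hypothesis for $u$ and $v$ gives the claim. If $h$ has degree at most $d$, H\"older's inequality now gives
\[
\|h\|_2^3\le\|h\|_1\|h\|_4^2\le3^d\|h\|_1\|h\|_2^2,
\]
so $\|h\|_2\le3^d\|h\|_1$. Taking $h=D_jg$ and using Step 1, we get $W\le3^d\,\E\sum_j|D_jg|\le2d^23^d$.

\medskip
\noindent\textbf{Step 3:} $\sum_{A\ne\emptyset}|\widehat g(A)|^p\le W^p$.

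Relabel the variables so that $r_1\ge\dots\ge r_n$. Then $jr_j\le W$. A set $A$ with $|A|\le d$ and largest element $j$ can be written as $\{i_1,\dots,i_{d-1},j\}$ with $i_1,\dots,i_{d-1}\in[j]$, repetitions allowed. So there are at most $j^{d-1}$ such sets, and by Parseval's identity their squared coefficients sum to at most $r_j^2$. Since $(d-1)(1-\frac p2)=p-1$, H\"older's inequality gives
\[
\sum_{\max A=j}|\widehat g(A)|^p\le j^{(d-1)(1-\frac p2)}r_j^p=(jr_j)^{p-1}r_j\le W^{p-1}r_j.
\]
Summing over $j$ proves the claim.

\medskip
As $|\widehat g(\emptyset)|\le1$, the $\ell_p$ norm of $\widehat g$ is at most $1+2d^23^d$. For complex $g$ we treat the real and imaginary parts separately and obtain the constant $2+4d^23^d\le5d^23^d$.
\end{proof}

\end{document}
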